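\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[$F$-signature as a monotone limit]{$F$-signature of pairs as a monotone limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
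\subjclass[2020]{13A35, 13D40, 14B05}
\keywords{$F$-signature, Cartier algebra, $F$-regular, $F$-splitting ratio}

\begin{abstract}
We give a short proof of the theorem of Blickle, Schwede, and Tucker that the $F$-signature of a Cartier subalgebra on an $F$-finite local ring exists, and is positive exactly when the pair is strongly $F$-regular. If one counts only those free summands of $F^e_*R$ that are generated by multiples of a suitable fixed element, the normalized counts become monotone. Existence and positivity both follow from this. The proof uses only linear algebra and the Hilbert--Samuel polynomial. It also yields the positivity of the $F$-splitting ratio and the lower semicontinuity of the $F$-signature.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of a local ring $(R,\m,k)$ of characteristic $p>0$ can be measured by counting the free summands of its Frobenius pushforwards $F^e_*R$. Suppose that $R$ is $F$-finite of dimension $d$, and write $p^{\gamma}=p^d[k:k^p]$. If $a_e$ is the largest rank of a free summand of $F^e_*R$, the \emph{$F$-signature} of $R$ is the limit of $a_e/p^{e\gamma}$. The two basic facts about it are that the limit exists and that it is positive when $R$ is strongly $F$-regular. Both would be obvious if the sequence were non-decreasing, which in general it is not. This suggests a question.

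\begin{question}\label{ques:monotone}
Can the count of free summands be changed by a negligible amount so that, after normalization, it becomes non-decreasing?
\end{question}

The $F$-signature was defined by C.~Huneke and G.~Leuschke \cite{HL02}, following K.~Smith and M.~Van den Bergh \cite{SVdB97}. Positivity is due to I.~Aberbach and G.~Leuschke \cite{AL03}, and existence to K.~Tucker \cite{Tuc12}. M.~Blickle, K.~Schwede, and K.~Tucker extended both results to an arbitrary Cartier subalgebra $\sD$, replacing $a_e$ by the number $a_e^{\sD}$ of free summands whose projections lie in $\sD$. In this article we answer Question~\ref{ques:monotone} affirmatively and deduce their theorem in its full generality.

\begin{theorem*}[{\cite[Theorems 3.11 and 3.18]{BST12}}]
Let $\sD$ be a Cartier subalgebra on an $F$-finite local ring $R$, and put $\Gamma_{\sD}=\{e>0 \mid a_e^{\sD}\neq 0\}$. Then
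\[
s(R,\sD)=\lim_{e\in\Gamma_{\sD},\ e\to\infty}\frac{a_e^{\sD}}{p^{e\gamma}}
\]
exists (Theorem~\ref{thm:existence}); it is read as $0$ when $\Gamma_{\sD}$ is empty. It is positive if and only if $(R,\sD)$ is strongly $F$-regular (Theorem~\ref{thm:positivity}).
\end{theorem*}

Earlier proofs use a separate argument for each assertion. In \cite{BST12}, existence is obtained by summing the errors in a chain of approximate inequalities. Positivity is proved over the completion, using a theorem of M.~Hochster and C.~Huneke on the absolute integral closure \cite{HH91}, the valuation theorems of Rees, and Chevalley's lemma. The simplest treatment known to us is that of T.~Polstra and K.~Tucker \cite{PT18}; see also \cite[Chapter 9]{MP} for a textbook account of the theory. Their existence proof is short, and again sums a series of errors. For positivity \cite[Section 5]{PT18} they pass to the completion and use a generically separable Noether normalization, supplied by the Cohen--Gabber theorem. Such normalizations also underlie the recent lower bounds of R.~Ajit and D.~Apsley \cite{AA26} and of H.~Luo and T.~Polstra \cite{LP26}. Those bounds are uniform in $p$, a matter we do not address.

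Let us outline our argument. One reduces at once to a domain $R$, with fraction field $K$. For $0\neq c\in R$, let $a_e^{\sD}(c)$ count only the summands generated by multiples of $c$. This differs from $a_e^{\sD}$ by $O(p^{e(\gamma-1)})$. Now choose maps in $\sD_n$ that form a basis of $\Hom_K(F^n_*K,K)$, and let $c$ be a common denominator for the dual basis. A one-line computation (Lemma~\ref{lem:monotone}) gives
\begin{equation}\label{eq:intro}
a_{e+n}^{\sD}(c)\ \geq\ p^{n\gamma}\,a_e^{\sD}(c),
\end{equation}
with no error term. Choosing $c$ to work for finitely many suitable $n$, we obtain
\begin{equation}\label{eq:introsup}
s(R,\sD)=\sup_{e>0}\ \frac{a_e^{\sD}(c)}{p^{e\gamma}}.
\end{equation}
Thus existence is the convergence of a bounded monotone sequence. Positivity needs no further work, since strong $F$-regularity says that some term of the supremum is non-zero. We use no completion, Noether normalization, discriminant, valuation, or Chevalley's lemma, and there is no series of errors to sum.

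Several ingredients have precedents. Maps in $\sD_n$ forming a basis over $K$ appear in \cite[Lemma 3.13(a)]{BST12}. Absorbing a denominator into a $p^n$-th power is familiar from the construction of test elements \cite{HH89} and from \cite[Lemma 3.13(b)]{BST12}. That a twist by one element does not affect the limit is \cite[Lemma 4.17]{BST12}. The closest earlier argument is the first proof of \cite[Theorem 5.1]{PT18}, where a single splitting of a discriminant already yields an explicit lower bound for $s(R)$. What is new here, to our knowledge, is the exact inequality \eqref{eq:intro} and its use to prove both assertions together.

Section~\ref{sec:prelim} fixes definitions and proves the standard facts that we need. The theorem is proved in Section~\ref{sec:signature}. In Section~\ref{sec:applications} we recover the positivity of the $F$-splitting ratio, read off lower semicontinuity from \eqref{eq:introsup}, and work out an example.

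\section{Preliminaries}\label{sec:prelim}

Rings are commutative and Noetherian, of prime characteristic $p$. For an $R$-module $M$, we write $F^e_*M$ for the group $M$ with $r\in R$ acting as multiplication by $r^{p^e}$. We use the same symbol for an element of $M$ and for that element viewed in $F^e_*M$. The ring $R$ is \emph{$F$-finite} if $F_*R$ is a finitely generated $R$-module.

For an $F$-finite local ring $(R,\m,k)$ we always put
\[
d=\dim R,\qquad \alpha=\log_p[k:k^p],\qquad \gamma=d+\alpha .
\]
Length is denoted by $\ell$ and the minimal number of generators by $\mu$. Note that $\ell(F^e_*M)=p^{e\alpha}\ell(M)$. We take for granted two facts about a finitely generated module $M\neq 0$ \cite[Theorems 13.4 and 14.8]{Mat86}. First, $\ell(M/\m^jM)$ is a polynomial in $j$ of degree $\dim M$ for $j\gg0$. Second, if $R$ is a domain, the coefficient of $j^d$ in this polynomial is $\rank M$ times the corresponding coefficient for $R$.

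The next lemma is classical; see \cite[Lemma 1.1]{Mon83} and \cite[Proposition 2.3]{Kun76}.

\begin{lemma}\label{lem:standard}
Let $R$ be an $F$-finite local ring.
\begin{enumerate}
\item If $c\in R$ lies in no minimal prime, then $\mu(F^e_*(R/cR))=O(p^{e(\gamma-1)})$.
\item If $R$ is a domain with fraction field $K$, then $\rank F^e_*R=\dim_KF^e_*K=p^{e\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\m$ be generated by $t\geq1$ elements, and let $\m^{[p^e]}$ be the ideal generated by their $p^e$-th powers. In (a), the number in question is $p^{e\alpha}\ell(R/(cR+\m^{[p^e]}))$. The bound follows because $\m^{tp^e}\subseteq\m^{[p^e]}$, and $R/cR$ is zero or has dimension less than $d$.

For (b), we have $\ell(F_*R/\m^jF_*R)=p^{\alpha}\ell(R/(\m^{[p]})^j)$ and $\m^{p(j+t)}\subseteq(\m^{[p]})^j\subseteq\m^{pj}$. Comparing coefficients of $j^d$ gives $\rank F_*R=p^{\alpha+d}$. Hence $[K:K^{p^e}]=[K:K^p]^e=p^{e\gamma}$.
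\end{proof}

\subsection{Cartier subalgebras}

Let $\sC_e=\Hom_R(F^e_*R,R)$. Its elements are the additive maps $\phi\colon R\to R$ that satisfy $\phi(r^{p^e}x)=r\phi(x)$ for all $r,x\in R$.

\begin{definition}[\cite{Sch11,BST12}]
A \emph{Cartier subalgebra} $\sD=\bigoplus_{e\geq0}\sD_e$ on an $F$-finite ring $R$ consists of additive subgroups $\sD_e\subseteq\sC_e$ such that $\sD_0=\sC_0=R$, $\sD_e\circ\sD_{e'}\subseteq\sD_{e+e'}$ for all $e,e'$, and $\sD_e\neq0$ for some $e>0$.
\end{definition}

In particular, if $\phi\in\sD_e$ and $r\in R$, then $x\mapsto r\phi(x)$ and $x\mapsto\phi(rx)$ both belong to $\sD_e$.

\subsection{$F$-singularities}

\begin{definition}[\cite{HH89,Sch11}]
Let $\sD$ be a Cartier subalgebra on an $F$-finite local ring $R$. The pair $(R,\sD)$ is \emph{(sharply) $F$-pure} if $\sD_e$ contains a surjective map for some $e>0$. It is \emph{(strongly) $F$-regular} if, for each $c\in R$ lying in no minimal prime, there are $e>0$ and $\phi\in\sD_e$ with $\phi(c)=1$.
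\end{definition}

From now on we omit the adverbs. The following is also well known.

\begin{lemma}\label{lem:domain}
If $(R,\sD)$ is $F$-regular, then $R$ is a domain.
\end{lemma}

\begin{proof}
Choose $e>0$ and $\phi\in\sD_e$ with $\phi(1)=1$. If $x^2=0$, then $x=\phi(x^{p^e})=0$, so $R$ is reduced. Suppose that $\p$ is one of at least two minimal primes. Choose $x\in\p$ lying in no other minimal prime, and $y\notin\p$ lying in all the others. Then $x,y\neq0$ and $xy=0$, while $x+y$ lies in no minimal prime. So $\psi(x)+\psi(y)=1$ for some $\psi\in\sD_{e'}$. But $y\psi(x)=\psi(y^{p^{e'}}x)=0$, and likewise $x\psi(y)=0$. Thus $\psi(x)$ and $\psi(y)$ both lie in $\m$, a contradiction.
\end{proof}

\section{$F$-signature}\label{sec:signature}

Throughout this section, $\sD$ is a Cartier subalgebra on an $F$-finite local ring $(R,\m,k)$.

\subsection{$F$-splitting numbers}

For $e>0$, the \emph{$F$-splitting number} $a_e^{\sD}$ of \cite{BST12} is the largest $a$ for which there is a decomposition $F^e_*R\cong R^{\oplus a}\oplus M$ whose $a$ projections onto $R$ lie in $\sD_e$. We refine this count as follows.

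\begin{definition}
Let $c\in R$ and $e>0$. We write $a_e^{\sD}(c)$ for the largest $a\geq0$ such that there exist
\[
\psi_1,\dots,\psi_a\in\sD_e\quad\text{and}\quad x_1,\dots,x_a\in cR\quad\text{with}\quad\psi_i(x_j)=\delta_{ij}.
\]
We put $s_e(c)=a_e^{\sD}(c)/p^{e\gamma}$ and $s_e=a_e^{\sD}/p^{e\gamma}$.
\end{definition}

The equations $\psi_i(x_j)=\delta_{ij}$ say exactly that the $x_j$ are a basis of a free summand of $F^e_*R$, with projections $\psi_i$ and complement $\bigcap_i\ker\psi_i$. Therefore $a_e^{\sD}(c)\leq a_e^{\sD}(1)=a_e^{\sD}$.

\begin{remark}\label{rem:invertible}
It suffices in the definition that the matrix $(\psi_i(x_j))$ be invertible modulo $\m$. It is then invertible over $R$, and applying its inverse to the column $(\psi_i)$ gives maps in $\sD_e$ dual to the $x_j$.
\end{remark}

The restriction to multiples of $c$ costs little (\textit{cf.} \cite[Lemma 4.17]{BST12}, \cite[Lemma 2.1]{PT18}).

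\begin{lemma}\label{lem:compare}
If $c$ lies in no minimal prime of $R$, then $s_e-s_e(c)=O(p^{-e})$.
\end{lemma}

\begin{proof}
Let $a=a_e^{\sD}$, with projections $\psi_1,\dots,\psi_a\in\sD_e$. Modulo $\m$ they define an $R$-linear surjection $F^e_*R\to k^{\oplus a}$. Let $V$ be the image of $F^e_*(cR)$, and choose $y_1,\dots,y_b\in cR$ mapping to a basis of $V$. The matrix $(\psi_i(y_j))$ has rank $b$ modulo $\m$, so $a_e^{\sD}(c)\geq b$ by Remark~\ref{rem:invertible}. Since $k^{\oplus a}/V$ is a quotient of $F^e_*(R/cR)$, we get
\[
0\leq a_e^{\sD}-a_e^{\sD}(c)\leq a-b\leq\mu(F^e_*(R/cR)).
\]
Now apply Lemma~\ref{lem:standard}(a).
\end{proof}

\begin{corollary}\label{cor:notregular}
If $(R,\sD)$ is not $F$-regular, then $s_e\to0$ as $e\to\infty$.
\end{corollary}

\begin{proof}
There is an element $c$, in no minimal prime, that no map in any $\sD_e$ with $e>0$ sends to $1$. The same holds for every multiple of $c$, as $\sD_e$ is closed under pre-multiplication. So $s_e(c)=0$ for all $e>0$, and Lemma~\ref{lem:compare} applies.
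\end{proof}

\subsection{Existence}

Let $g=\gcd\{e>0\mid\sD_e\neq0\}$.

\begin{theorem}\label{thm:existence}
The limit $s(R,\sD)=\lim_{m\to\infty}s_{mg}$ exists and lies in $[0,1]$. If $R$ is a domain, there is a non-zero $c\in R$ such that
\[
s(R,\sD)=\sup_{e>0}s_e(c).
\]
\end{theorem}

\begin{remark}
This contains the existence statement of the introduction. If $(R,\sD)$ is $F$-pure, then $\Gamma_{\sD}$ is an infinite set of multiples of $g$, because the powers of a surjective map are surjective. So the limits along $\Gamma_{\sD}$ and along the multiples of $\gcd(\Gamma_{\sD})$ both exist and equal $s(R,\sD)$. If $(R,\sD)$ is not $F$-pure, then every $s_e$ is zero.
\end{remark}

The proof rests on one lemma.

\begin{lemma}\label{lem:monotone}
Suppose that $R$ is a domain and that $\sD_n\neq0$, where $n>0$. Then there is a non-zero $h\in R$ such that
\[
s_{e+n}(c)\geq s_e(c)\qquad\text{for all $c\in hR$ and all $e>0$.}
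\]
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R$, and put $q=p^n$ and $N=p^{n\gamma}=\dim_KF^n_*K$. Take $0\neq\phi\in\sD_n$ and extend it by localization to a $K$-linear map $F^n_*K\to K$. The $K$-bilinear form $(x,y)\mapsto\phi(xy)$ on $F^n_*K$ is non-degenerate, since $xK=K$ for $x\neq0$. Choose a basis $v_1,\dots,v_N$ of $F^n_*K$ consisting of elements of $R$, and let $u_1,\dots,u_N\in K$ be the dual basis for this form. The maps $\phi_l(x)=\phi(v_lx)$ on $K$ restrict to elements of $\sD_n$ and satisfy $\phi_l(u_m)=\delta_{lm}$. Choose $0\neq h\in R$ with $hu_m\in R$ for all $m$.

Now let $c\in hR$ and $a=a_e^{\sD}(c)$. Take $\psi_1,\dots,\psi_a\in\sD_e$ and $x_1,\dots,x_a\in cR$ with $\psi_i(x_j)=\delta_{ij}$. Since $x_ju_m\in R$ and $q\geq2$, we have
\[
x_j^{q}u_m=x_j^{q-1}(x_ju_m)\in cR.
\]
The $aN$ maps $\psi_i\circ\phi_l\in\sD_{e+n}$ are dual to these $aN$ elements:
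\[
(\psi_i\circ\phi_l)(x_j^{q}u_m)=\psi_i\bigl(x_j\,\phi_l(u_m)\bigr)=\delta_{ij}\,\delta_{lm}.
\]
Hence $a_{e+n}^{\sD}(c)\geq p^{n\gamma}a_e^{\sD}(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
If $R$ is not a domain, the limit is $0$ by Lemma~\ref{lem:domain} and Corollary~\ref{cor:notregular}. So let $R$ be a domain. Then $s_e(c)\leq1$ for all $e$ and $c$, by Lemma~\ref{lem:standard}(b).

Choose $n_1,\dots,n_r>0$ with $\sD_{n_i}\neq0$ and $\gcd(n_1,\dots,n_r)=g$. Let $c$ be the product of the elements that Lemma~\ref{lem:monotone} provides for $n_1,\dots,n_r$. Every sufficiently large multiple of $g$ is a sum of copies of the $n_i$. So for each positive multiple $e$ of $g$, the lemma gives
\[
s_{mg}(c)\geq s_e(c)\qquad\text{for all } m\gg0.
\]
This also holds when $g\nmid e$, for then $s_e(c)=0$. Therefore $s_{mg}(c)$ converges to $\sup_{e>0}s_e(c)$. By Lemma~\ref{lem:compare}, so does $s_{mg}$.
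\end{proof}

\subsection{Positivity}

The second half of the theorem is now immediate.

\begin{theorem}\label{thm:positivity}
We have $s(R,\sD)>0$ if and only if $(R,\sD)$ is $F$-regular.
\end{theorem}

\begin{proof}
If $(R,\sD)$ is not $F$-regular, then $s(R,\sD)=0$ by Corollary~\ref{cor:notregular}. If it is $F$-regular, then $R$ is a domain by Lemma~\ref{lem:domain}; let $c\neq0$ be as in Theorem~\ref{thm:existence}. There are $e>0$ and $\psi\in\sD_e$ with $\psi(c)=1$, and so $s(R,\sD)\geq s_e(c)\geq p^{-e\gamma}$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{$F$-splitting ratio}

The main application in \cite{BST12} determines the growth of $a_e^{\sD}$ for every $F$-pure pair. For $\sD=\bigoplus_e\sC_e$ it answers a question of I.~Aberbach and F.~Enescu \cite[Question 4.9]{AE05}. We include the deduction, which follows \cite{BST12}, so that this result too has an elementary proof from start to finish.

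\begin{corollary}[{\cite[Theorem 4.2]{BST12}}]
Let $(R,\m,k)$ be an $F$-finite local ring, and suppose that $(R,\sD)$ is $F$-pure. Then
\[
P=\{x\in R\mid\phi(x)\in\m\text{ for all $e>0$ and all }\phi\in\sD_e\}
\]
is a prime ideal, and the limit
\[
r_F(R,\sD)=\lim_{e\in\Gamma_{\sD},\ e\to\infty}\frac{a_e^{\sD}}{p^{e(\dim(R/P)+\alpha)}}
\]
exists and lies in $(0,1]$.
\end{corollary}

\begin{proof}
Because $\sD$ is closed under composition and contains $R$, the set $P$ is an ideal with $\phi(P)\subseteq P$ for all $\phi\in\sD_e$. It is proper by $F$-purity. Thus $\sD$ induces maps on $\overline R=R/P$, and these form a Cartier subalgebra $\overline{\sD}$; a surjective map induces a non-zero one. By the definition of $P$, each non-zero element of $\overline R$ is sent to a unit by some map of positive degree in $\overline{\sD}$, and hence to $1$ after rescaling. So $(\overline R,\overline{\sD})$ is $F$-regular, and $P$ is prime by Lemma~\ref{lem:domain}.

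The matrices $(\psi_i(x_j))$ for the two pairs have the same reductions over $k$. By Remark~\ref{rem:invertible}, $a_e^{\overline{\sD}}=a_e^{\sD}$ for all $e>0$. Now apply Theorems~\ref{thm:existence} and~\ref{thm:positivity} to $(\overline R,\overline{\sD})$.
\end{proof}

\subsection{Semicontinuity}

Let $\sD$ be a Cartier subalgebra on an $F$-finite domain $R$, not necessarily local, with fraction field $K$. Extend each map in $\sD_e$ to $K$. For $\p\in\Spec R$, the maps $w^{-1}\phi$ with $\phi\in\sD_e$ and $w\in R\setminus\p$ form a Cartier subalgebra $\sD_{\p}$ on $R_{\p}$.

The next result is part of \cite[Theorem 4.9]{PT18}; see also \cite{Pol18}. Those proofs use bounds on Hilbert--Kunz functions that are uniform over $\Spec R$. The supremum formula makes such bounds unnecessary.

\begin{corollary}
The function $\p\mapsto s(R_{\p},\sD_{\p})$ is lower semicontinuous on $\Spec R$.
\end{corollary}

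\begin{proof}
The degrees $n_i$ in the proof of Theorem~\ref{thm:existence}, and the data $\phi$, $v_l$, $u_m$, $h$ in the proof of Lemma~\ref{lem:monotone}, can be chosen over $R$. They then serve for every $R_{\p}$. Using Lemma~\ref{lem:standard}(b), we obtain a single $c\in R$ with
\[
s(R_{\p},\sD_{\p})=\sup_{e>0}\frac{a_e^{\sD_{\p}}(c)}{[K:K^p]^e}\qquad\text{for all }\p\in\Spec R.
\]
A system $\psi_i(x_j)=\delta_{ij}$ with $\psi_i\in(\sD_{\p})_e$ and $x_j\in cR_{\p}$ involves finitely many denominators, so it is defined at all primes near $\p$. Hence each function $\p\mapsto a_e^{\sD_{\p}}(c)$ is lower semicontinuous, and so is the supremum.
\end{proof}

\subsection{An example}

The element $c$ cannot be omitted from Lemma~\ref{lem:monotone}. We show this for the pair that computes the $F$-splitting ratio of Whitney's umbrella in \cite[Section 4.3.2]{BST12}.

\begin{example}
Let $R=\mathbb F_3[[z]]$ and $q=3^e$. Let $\Phi_e\in\sC_e$ be the last coordinate function for the basis $1,z,\dots,z^{q-1}$ of $F^e_*R$. The Cartier subalgebra of the divisor $\frac12\operatorname{div}(z)$ consists in degree $e$ of the maps $x\mapsto\Phi_e(z^{(q-1)/2}rx)$ with $r\in R$.

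In Lemma~\ref{lem:monotone}, take $n=1$ and $\phi(x)=\Phi_1(zx)$. The basis dual to $1,z,z^2$ is $z,1,z^{-1}$, so we may take $c=z$. For $b\in\{0,1\}$, Remark~\ref{rem:invertible} shows that $a_e^{\sD}(z^b)$ is the rank modulo $z$ of the matrix
\[
\bigl(\Phi_e(z^{(q-1)/2+b+i+j})\bigr)_{0\leq i,j<q}.
\]
An entry is a unit exactly when $i+j=(q-1)/2-b$, so the rank is $(q+1)/2-b$. Therefore
\[
s_e=\frac12+\frac1{2\cdot3^e}\qquad\text{and}\qquad s_e(z)=\frac12-\frac1{2\cdot3^e}.
\]
The first sequence decreases to $s(R,\sD)=1/2$, and the second increases to it.
\end{example}

\end{document}
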